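\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\bbC{\mathbb{C}}
\def\bbR{\mathbb{R}}
\def\bbZ{\mathbb{Z}}
\def\bfa{\mathbf{a}}
\def\bfb{\mathbf{b}}
\def\bfd{\mathbf{d}}
\def\bfe{\mathbf{e}}
\def\bfx{\mathbf{x}}
\def\bfz{\mathbf{z}}
\def\bfU{\mathbf{U}}
\def\calA{\mathcal{A}}
\def\calB{\mathcal{B}}
\def\calO{\mathcal{O}}
\def\calR{\mathcal{R}}
\def\calT{\mathcal{T}}
\def\calU{\mathcal{U}}
\def\calV{\mathcal{V}}
\def\frm{\mathfrak{m}}
\def\frp{\mathfrak{p}}
\def\ve{\varepsilon}
\def\tB{\tilde{B}}
\def\tp{\tilde{p}}

\begin{document}

\title[Generalized cluster algebras as universal deformations]
{Generalized cluster algebras\\ as universal deformations}
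\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the deformations of an upper cluster algebra, ordinary or generalized, which has a reddening sequence and a nondegenerate compatible Poisson bracket. As the main result, every infinitesimal Poisson deformation is an upper generalized cluster algebra in the sense of Chekhov and Shapiro, with uniquely determined exchange polynomials and bracket. Under one more hypothesis, satisfied for instance when the cluster variables generate the algebra, every formal quantization is likewise a quantum upper generalized cluster algebra. We also show that these algebras have symplectic singularities, which are terminal exactly when no exchange polynomial has a multiple root.
\end{abstract}

\maketitle

\section{Introduction}

The {\em generalized cluster algebras\/} of Chekhov and Shapiro \cite{CS} arise from ordinary ones by inserting terms into the exchange relations. If the $k$th column of the extended exchange matrix is divisible by $d_k$, the ordinary relation has the form
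\begin{align}
\label{eq:ord}
x_kx'_k=M_k\,(1+\hat y_k^{d_k}),
\end{align}
with Laurent monomials $M_k$ and $\hat y_k$. The generalized relation is
\begin{align}
\label{eq:gen}
x_kx'_k=M_k\,(1+z_{k,1}\hat y_k+\dots+z_{k,d_k-1}\hat y_k^{d_k-1}+\hat y_k^{d_k}).
\end{align}
Much of the ordinary theory survives this change. The Laurent property was proved in \cite{CS}, the formulas of \cite{FZ} in terms of $c$-vectors, $g$-vectors, and $F$-polynomials in \cite{Nak1,NR}, and Laurent positivity in \cite{BLM}. There are quantum versions \cite{Nak2,BCDX}, and each generalized cluster algebra is a subquotient of an ordinary one of larger rank \cite{RW,AN}.

One reason to regard \eqref{eq:gen} as natural, pointed out in \cite{Nak1}, is that it respects the Poisson brackets of \cite{GSV1}. Indeed, such relations occur on Poisson varieties such as Teichm\"uller spaces of orbifolds \cite{CS} and the Drinfeld double of $GL_n$ \cite{GSV2}. This suggests a converse question. Is \eqref{eq:gen} merely one way of deforming a cluster algebra together with its bracket, or is it the only way? An abstract deformation comes with no seeds and no exchange relations, so there is no evident reason for it to have any cluster structure.

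In this paper we show that it is the only way. We work with upper cluster algebras over $\bbC$ with invertible frozen variables, and we assume that the bracket is nondegenerate and that a reddening sequence exists. The last condition holds for double Bruhat cells, for unipotent cells, and for most cluster algebras of higher Teichm\"uller theory; see the list in \cite[\S1.2]{Qin}. We assume neither smoothness nor local acyclicity. The main result (Theorem \ref{thm:main}) says that the family parametrized by the coefficients $z_{k,s}$ and the compatible brackets is the universal Poisson deformation of each of its members. Under the extra condition (Q) of Section \ref{subsec:upper}, the same parameters classify all formal quantizations (Theorem \ref{thm:quant}). The geometric input is Theorem \ref{thm:sing}, which shows that every singularity in codimension two is visible in one exchange relation. In particular, the ordinary upper cluster algebras in our class are terminal, and smooth in codimension three.

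Let us mention the closest earlier work. Namikawa \cite{Nam3}, following Ginzburg and Kaledin \cite{GK}, proved that Poisson deformations of affine symplectic varieties are unobstructed. Quantizations of smooth affine symplectic varieties are classified by second cohomology \cite{BK}, and the cohomology of smooth locally acyclic cluster varieties was studied in \cite{LS}. These results count deformations without presenting the deformed algebras. In rank one our algebras are multiplicative analogues of the deformations of Kleinian singularities in \cite{Hod}, and varying the roots of \eqref{eq:gen} corresponds to moving the centers of the blowups in \cite{GHK}. Deformations of log-canonical brackets on affine space are treated in \cite{MPS,LM}. As for singularities, locally acyclic cluster algebras were shown to be canonical in \cite{BMRS}, and our toric degeneration is a variant of the one in \cite{GHKK}.

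Our classification is formal, and we do not know whether the reddening hypothesis can be dropped. Within these limits, the conclusion is that {\em generalized cluster algebras are exactly the deformations of the ordinary ones.}

\section{Generalized cluster algebras}

This section fixes the notation. We use the setting of \cite{Nak1} with coefficients of geometric type. As in \cite{NR}, we do not impose reciprocity on the exchange polynomials.

\subsection{Seeds and mutations}

Fix integers $1\le n\le m$ and positive integers $\bfd=(d_1,\dots,d_n)$, and put $D=\mathrm{diag}(\bfd)$. We write $[a]_+=\max(a,0)$, componentwise for vectors, and $\bfe_1,\dots,\bfe_m$ for the unit vectors of $\bbZ^m$.

\begin{defn}
A {\em seed\/} is a triplet $(\bfx,\tB,\bfz)$ of the following data.
\begin{itemize}
\item $\bfx=(x_1,\dots,x_m)$ freely generates a field over $\bbC$. The variables $x_{n+1},\dots,x_m$ are {\em frozen}.
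\item $\tB=(b_{ij})$ is an $m\times n$ integer matrix, with columns $\bfb_1,\dots,\bfb_n$, whose top $n\times n$ block $B$ is skew-symmetrizable.
\item $\bfz=(z_{k,s})_{1\le k\le n,\,0<s<d_k}$ is a family of complex numbers.
\end{itemize}
\end{defn}

We set $z_{k,0}=z_{k,d_k}=1$, $x^a=\prod_ix_i^{a_i}$, and
\begin{align}
Z_k(u)=\sum_{s=0}^{d_k}z_{k,s}u^s,\qquad
\hat y_k=x^{\bfb_k},\qquad
\bfa_k=-\bfe_k+d_k[-\bfb_k]_+.
\end{align}
The {\em mutation\/} at $k\le n$ replaces $z_{k,s}$ by $z_{k,d_k-s}$, and replaces $x_k$ and $\tB$ by
\begin{align}
\label{eq:xmut}
x'_k&=x^{\bfa_k}Z_k(\hat y_k),\\
\label{eq:bmut}
b'_{ij}&=
\begin{cases}
-b_{ij}& \text{$i=k$ or $j=k$,}\\
b_{ij}+d_k([-b_{ik}]_+b_{kj}+b_{ik}[b_{kj}]_+)& \text{otherwise.}
\end{cases}
\end{align}
The variables of all seeds obtained by mutations are the {\em cluster variables}. For $\bfz=0$ we get the ordinary cluster pattern with extended exchange matrix $\tB D$.

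An invertible skew-symmetric $m\times m$ matrix $\Lambda$ is {\em compatible\/} with $\tB$ if
\begin{align}
\label{eq:comp}
\Lambda\bfb_k=\rho_k\bfe_k\qquad(k=1,\dots,n)
\end{align}
for some invertible scalars $\rho_k$. Writing $\Lambda(a,b)=a^T\Lambda b$, it defines the log-canonical bracket $\{x^a,x^b\}=\Lambda(a,b)x^{a+b}$. By \eqref{eq:comp}, $\hat y_k$ Poisson commutes with all $x_j$ ($j\ne k$). Hence, as in the ordinary case \cite{GSV1}, the bracket is log-canonical with a compatible matrix in every seed.

Throughout the paper we make three assumptions.
\begin{itemize}
\item[(A1)] A compatible matrix exists. In particular, $\tB$ has rank $n$.
\item[(A2)] Each column $\bfb_k$ is a primitive vector.
\item[(A3)] There is a {\em reddening sequence}, that is, a sequence of mutations after which all $c$-vectors in the sense of \cite{Nak1} are nonpositive.
\end{itemize}

\begin{rem}
Condition (A2) is only a normalization. If $\bfb_k=r\bfb$, replacing $(\bfb_k,d_k,Z_k(u))$ by $(\bfb,rd_k,Z_k(u^r))$ does not change the cluster variables. Thus, for an ordinary cluster algebra, $d_k$ is the greatest common divisor of the $k$th column. By \cite[\S3.2]{Nak1}, condition (A3) is equivalent to the same condition for the ordinary exchange matrix $BD$.
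\end{rem}

Let $P$ be the variety of pairs $p=(\bfz,\Lambda)$ with $\Lambda$ compatible. Condition \eqref{eq:comp} says that the $k$th column of $\Lambda^{-1}$ is a multiple of $\bfb_k$, which is a linear condition on $\Lambda^{-1}$. So $P$ is an open subset of a vector space, and
\begin{align}
\label{eq:dim}
\dim P=\sum_{k=1}^n(d_k-1)+\kappa+\binom{m-n}{2},
\end{align}
where $\kappa$ is the number of connected components of $B$.

\subsection{Upper algebras and their deformations}
\label{subsec:upper}

We treat Poisson deformations and quantizations together, by a device usually attributed to Beilinson and Drinfeld. A {\em base\/} is a pair $(R,\hbar)$, where $R$ is a commutative local Artin $\bbC$-algebra with maximal ideal $\frm$ and residue field $\bbC$, and $\hbar\in\frm$.

\begin{defn}
A {\em deformation\/} of a Poisson algebra $\calU$ over $(R,\hbar)$ is a flat associative unital $R$-algebra $\calV$ with an $R$-bilinear Lie bracket satisfying
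\begin{align}
\{f,gh\}=\{f,g\}h+g\{f,h\},\qquad fg-gf=\hbar\{f,g\},
\end{align}
together with a Poisson isomorphism $\calV/\frm\calV\cong\calU$. Isomorphisms of deformations preserve both operations and induce the identity on $\calU$.
\end{defn}

For $\hbar=0$ this is the usual notion of a Poisson deformation.

Let $\tp=(\bfz,\Lambda)$ be an $R$-valued point of $P$, and put $q_k^{c}=\exp(c\hbar\rho_k)$. On $\calT_R=R[x_1^{\pm1},\dots,x_m^{\pm1}]$ we define
\begin{align}
x^a*x^b=e^{\hbar\Lambda(a,b)/2}x^{a+b},\qquad
\{x^a,x^b\}=\frac{2\sinh(\hbar\Lambda(a,b)/2)}{\hbar}\,x^{a+b},
\end{align}
where the fraction is read as a power series in $\hbar$. Juxtaposition and divisibility in $\calT_R$ always refer to the commutative product. Let $\calA_k(\tp)\subset\calT_R$ consist of the elements whose coefficient of $x_k^{-r}$ is divisible by
\begin{align}
\label{eq:div}
\prod_{i=1}^{r}Z_k\bigl(q_k^{\,i-(r+1)/2}\hat y_k\bigr)
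\end{align}
for every $r\ge1$. The $r$th $*$-power of $x'_k$ is $x^{r\bfa_k}$ times \eqref{eq:div}. It follows that $\calA_k(\tp)$ is the $*$-subalgebra generated by $x_k$, $x'_k$, and $x_j^{\pm1}$ ($j\ne k$).

The extreme coefficients of \eqref{eq:div} are units. Hence $\calA_k(\tp)$ and $\calT_R/\calA_k(\tp)$ are free over $R$, and their formation commutes with base change. Also, $\calA_k(\tp)$ is closed under the bracket. It suffices to see this over $\bbC[P][[\hbar]]$, where the bracket is the commutator divided by $\hbar$ and the quotient has no $\hbar$-torsion.

\begin{defn}
The {\em upper generalized cluster algebra\/} of $\tp$ is
\begin{align}
\calU(\tp)=\bigcap_{k=1}^n\calA_k(\tp),
\end{align}
with the product $*$ and the above bracket. We call it {\em quantum\/} if $\hbar\ne0$.
\end{defn}

For $R=\bbC$ this is the upper bound of \cite{BFZ}. For $\bfz=0$ it is the ordinary upper cluster algebra of $\tB D$, because $\tB$ has full rank \cite{BFZ}.

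From now on we fix a complex point $p\in P$. We write $\calT$, $\calA_k$, and $\calU$ for the corresponding Poisson algebras over $\bbC$. A {\em lift\/} of $p$ is a point $\tp\in P(R)$ which reduces to $p$. Whenever $\hbar\neq0$ we also assume the following.
\begin{itemize}
\item[(Q)] Either $B$ is skew-symmetric, or $\calU$ is generated as a Poisson algebra by the cluster variables and the inverses of the frozen ones.
\end{itemize}
This condition is used only in Proposition \ref{prop:flat}.

\subsection{Example}
\label{subsec:ex1}

We take the example of \cite[\S2.3]{Nak1} without frozen variables:
\begin{align}
m=n=2,\qquad \bfd=(2,1),\qquad
B=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{align}
A point of $P$ is a pair $(z,\lambda)$ with $\lambda\ne0$, and
\begin{align}
\{x_1,x_2\}=\lambda x_1x_2,\qquad
x_1x'_1=1+zx_2+x_2^2,\qquad x_2x'_2=1+x_1.
\end{align}
Put $u=x_2$, $v=x'_2$, and $w=x'_1$. The surface
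\begin{align}
\label{eq:cubic}
(uv-1)w=1+zu+u^2
\end{align}
is covered by $\mathrm{Spec}\,\calA_1$ and $\mathrm{Spec}\,\calA_2$, so its coordinate ring is $\calU$. For $z=0$ it is the ordinary cluster algebra of type $B_2$. The surface is smooth unless $z=\pm2$, in which case it has one singular point, of type $A_1$.

\section{Structure of deformations}

In this section we first show that the charts $\mathrm{Spec}\,\calA_k$ cover $\mathrm{Spec}\,\calU$ up to a set which is too small to carry a deformation. Then we compute deformations chart by chart.

\subsection{Theta functions}

We recall the following result on ordinary cluster algebras.

\begin{thm}[{\cite{GHKK}, \cite[\S3.4, \S5.1, Appendix A]{Qin}}]
\label{thm:theta}
Let $\calB$ be an ordinary extended exchange matrix of full rank with a reddening sequence. Its upper cluster algebra, with frozen variables inverted, has a basis of theta functions $x^gF_g(\hat y)$, where $g$ runs over all exponent vectors. It has the following properties.
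\begin{itemize}
\item[(i)] The polynomial $F_g$ is canonically determined by the principal part of $\calB$ and the mutable part of $g$.
\item[(ii)] $F_g$ has constant term $1$. It contains, with coefficient $1$, a monomial $y^{f(g)}$ which is divisible by all its other monomials.
\item[(iii)] The map $g\mapsto g+\calB f(g)$ is injective. It extends to a continuous map which is linear on each cone of a finite complete rational fan.
\end{itemize}
\end{thm}

The map in (iii) is a composite of finitely many tropical mutations and a linear isomorphism.

We apply this to the enlarged seed of \cite{RW,AN}. Its mutable variables are $x_{k,s}$ ($1\le k\le n$, $1\le s\le d_k$). Its frozen variables are $x_{n+1},\dots,x_m$ and principal coefficients $t_{k,s}$. We identify $x_k=\prod_sx_{k,s}$, and we define $\calB$ by
\begin{align}
\hat y_{k,s}=t_{k,s}\hat y_k.
\end{align}
The group $\mathfrak S=\prod_kS_{d_k}$ acts by permuting the second indices. By {\em specialization\/} we mean the substitution of the $t_{k,s}$ according to
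\begin{align}
\label{eq:roots}
\prod_{s=1}^{d_k}(1+t_{k,s}u)=Z_k(u).
\end{align}
It sends every $\mathfrak S$-invariant monomial in the $t_{k,s}$ to $1$.

The mutations at $(k,1),\dots,(k,d_k)$ commute, and their composite acts on the blocks of $\calB$ by \eqref{eq:bmut}. After any sequence of such composites, the principal coefficient at $(k,s)$ is $t_{k,s}^{\pm1}$ times an invariant monomial, where the sign changes at each composite mutation at $k$. Multiplying the exchange relations over $s$, we see that the products $\prod_sx_{k,s}$ in these seeds specialize to our cluster variables.

Moreover, $\calB$ has a reddening sequence. Indeed, by sign-coherence of $c$-vectors \cite{GHKK}, the sum of the rows of $t_{i,1},\dots,t_{i,d_i}$ mutates as a single frozen row. It therefore obeys \eqref{eq:bmut}, which is the recurrence for the $i$th row of the $C$-matrix in \cite{Nak1}. At the end of the sequence in (A3) these sums are nonpositive. By sign-coherence again, so are all $c$-vectors of $\calB$.

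Put $K=\bbC[t_{k,s}^{\pm1}]$, and let $\bfU$ be the intersection of the upper cluster algebra of $\calB$ with $K[x_1^{\pm1},\dots,x_m^{\pm1}]$. It is the degree zero part for the grading by the differences of the exponents of $x_{k,s}$ and $x_{k,s'}$. Theta functions are homogeneous for this grading. Hence $\bfU$ has the $K$-basis
\begin{align}
\vartheta_g=x^gF_g(t_{k,s}\hat y_k)\qquad(g\in\bbZ^m).
\end{align}
By \cite{BFZ}, membership in $\bfU$ means that the coefficient of $x_k^{-r}$ is divisible by $(1+t_{k,s}\hat y_k)^r$ for all $k,s,r$. These factors are pairwise coprime, so this is the condition \eqref{eq:div} with $\hbar=0$ and $Z_k$ as in \eqref{eq:roots}. In particular, $\bfU$ is closed under the $K$-bilinear bracket defined by $\Lambda$.

By Theorem \ref{thm:theta} (i), $\vartheta_g$ is $\mathfrak S$-invariant. So its specialization, which we denote by the same symbol, has coefficients polynomial in $\bfz$. By (ii) it has the form
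\begin{align}
\label{eq:bipointed}
\vartheta_g=x^g+\dots+x^{g^\circ}.
\end{align}
More precisely, $x^g$ and $x^{g^\circ}$ (which may coincide) have coefficient $1$, and for every exponent $a$ which occurs, both $a-g$ and $g^\circ-a$ lie in $\sum_k\bbZ_{\ge0}\bfb_k$. The map $g\mapsto g^\circ$ is piecewise linear as in (iii). It is also injective. Indeed, if $g_1^\circ=g_2^\circ$, then before specialization the top terms of $\vartheta_{g_1}$ and $\vartheta_{g_2}$ differ by a monomial in the $t_{k,s}$. By (i) and (iii) the bottom terms differ by the same monomial, so $g_1=g_2$.

Let $\calU'$ be the specialization of $\bfU$. It is a Poisson subalgebra of $\calU$ with basis $(\vartheta_g)$, and it contains all cluster variables and the inverses of the frozen ones. We shall see that $\calU'=\calU$.

\begin{prop}
\label{prop:rational}
The algebra $\calU'$ is finitely generated and has rational singularities. In particular, it is normal and Cohen--Macaulay.
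\end{prop}

\begin{proof}
Since the $\bfb_k$ are linearly independent, we can choose linearly independent integral linear forms $\ell_1,\dots,\ell_m$ on $\bbZ^m$ with $\ell_i(\bfb_k)\ge0$ for all $i,k$. Let $\calU'_N$ consist of the elements of $\calU'$ all of whose exponents satisfy $|\ell_i|\le N$ for all $i$. Put $\calR=\bigoplus_{N\ge0}\calU'_N\tau^N$.

Let $f=\sum c_g\vartheta_g$ be a nonzero element of $\calU'_N$. Order $\bbZ^m$ lexicographically by the forms $\ell_j$, starting with a given $\ell_i$. By \eqref{eq:bipointed} and the injectivity of $g\mapsto g^\circ$, the smallest $g$ and the largest $g^\circ$ with $c_g\neq0$ occur as exponents of $f$. Thus $\calU'_N$ has as a basis the $\vartheta_g$ with $(N,g)$ in
\begin{align*}
C=\{(N,g)\in\bbR_{\ge0}\times\bbR^m\mid \ell_i(g)\ge-N,\ \ell_i(g^\circ)\le N\text{ for all }i\}.
\end{align*}
Fix one of these orders. Taking the degree and the lowest exponent defines a valuation on $\calR$ with one-dimensional leaves, whose value semigroup is $S=C\cap\bbZ^{m+1}$. The set $C$ is a finite union of rational polyhedral cones, and it is convex because $S$ is closed under addition. Hence $C$ is a rational polyhedral cone, and $\bbC[S]$ is a normal affine semigroup ring. Such a ring has rational singularities.

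By \cite{And}, $\calR$ is finitely generated, and there is a flat family of graded algebras over the affine line with special fiber $\bbC[S]$ and all other fibers $\calR$. Rational singularities are open in flat families \cite{Elk}. So $\calR$ has rational singularities near its vertex, and by the grading everywhere. Finally, $\calR[\tau^{-1}]=\calU'[\tau^{\pm1}]$.
\end{proof}

\subsection{Valuations and singularities}

The next lemma combines the bracket with the reddening sequence. It is the key step in the proof.

\begin{lem}
\label{lem:val}
Let $\nu$ be a discrete valuation of $\bbC(\bfx)$ over $\bbC$. Suppose that its valuation ring $\calO$ contains $\calU'$ and is closed under the bracket. Then in each seed at most one variable has positive value.
\end{lem}

\begin{proof}
Take any seed and any $k\le n$, and suppose that $\nu(x_j)>0$ for some $j\ne k$. We claim that
\begin{align}
\label{eq:trop}
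\nu(x_k)+\nu(x'_k)=d_k\min\Bigl(\sum_i[b_{ik}]_+\nu(x_i),\ \sum_i[-b_{ik}]_+\nu(x_i)\Bigr).
\end{align}
By \eqref{eq:xmut}, this holds unless $\nu(\hat y_k-\alpha)>0$ for a root $\alpha$ of $Z_k$. Suppose that this happens. Since $\alpha\neq0$, the element $\hat y_k$ is a unit of $\calO$. So is $w=x_k^{\nu(x_j)}x_j^{-\nu(x_k)}$, and therefore the derivation $\xi=w^{-1}\{w,\cdot\}$ preserves $\calO$. By \eqref{eq:comp},
\begin{align*}
\xi(\hat y_k-\alpha)=\nu(x_j)\rho_k\hat y_k,
\end{align*}
which is a unit. Thus $\xi$ sends a uniformizer to a unit. In characteristic zero this gives $\nu(\xi f)=\nu(f)-1$ whenever $0<\nu(f)<\infty$. But $\xi x_j\in\bbC x_j$, which is a contradiction. This proves \eqref{eq:trop}.

Next, if the conclusion of the lemma holds in one seed, it holds in its mutation at $k$. This is clear unless the variable of positive value is some $x_j$ with $j\ne k$. In that case the right side of \eqref{eq:trop} is zero, so $\nu(x'_k)=0$.

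Suppose now that the conclusion fails. Then it fails in every seed, so \eqref{eq:trop} holds for every mutation. This is the tropicalization of the ordinary exchange relation for $\tB D$. Hence, in any seed $t$, the value $\nu(x_j^t)$ is the tropical evaluation of the corresponding ordinary cluster variable at the initial values $\nu(x_i)$. The frozen variables have value zero, and $F$-polynomials have constant term $1$ \cite{GHKK}. So the separation formula \cite[Corollary 6.3]{FZ} gives
\begin{align*}
\nu(x_j^t)\le\sum_{i=1}^ng^t_{ij}\,\nu(x_i).
\end{align*}
At the end of a reddening sequence, $(g^t_{ij})$ is the negative of a permutation matrix \cite[\S2.3]{Qin}. So some $x_j^t$ has negative value, contrary to $x_j^t\in\calU'$.
\end{proof}

Put $X=\mathrm{Spec}\,\calU'$. Let $X_k\subset X$ be the open set where $x_j\ne0$ for all $j\ne k$, and put $X^\circ=\bigcup_kX_k$. Since $x_k,x'_k\in\calU'\subset\calA_k$, we have $X_k=\mathrm{Spec}\,\calA_k$. By (A2), $\hat y_k$ is part of a coordinate system on the torus of the variables $x_j$ ($j\neq k$). Therefore
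\begin{align}
\label{eq:chart}
X_k\cong\{(v,v',u)\in\bbC^2\times\bbC^\times\mid vv'=Z_k(u)\}\times(\bbC^\times)^{m-2}.
\end{align}

\begin{thm}
\label{thm:sing}
The following statements hold.
\begin{itemize}
\item[(i)] $\calU=\calU'$, and $X\setminus X^\circ$ has codimension at least two.
\item[(ii)] $X$ has symplectic singularities.
\item[(iii)] Every codimension two component of the singular locus of $X$ meets $X^\circ$. These components correspond to the multiple roots of the $Z_k$, and a root of multiplicity $r$ gives transversal type $A_{r-1}$.
\item[(iv)] $X$ is terminal if and only if no $Z_k$ has a multiple root. In this case its singular locus has codimension at least four.
\end{itemize}
\end{thm}

\begin{proof}
(i) Lemma \ref{lem:val} applies to the local ring of each prime divisor of $X$. So every prime divisor meets $X^\circ$. By normality, $\calU'=\calO(X^\circ)=\calU$.

(ii) Let $\omega$ be the rational $2$-form inverse to the bracket. The form $\omega^{m/2}$ is a nonzero multiple of $\bigwedge_id\log x_i$. Up to sign, this is the residue form of the hypersurface \eqref{eq:chart}, so it has neither zeros nor poles on the smooth part of $X^\circ$. By (i), the same holds on the smooth part of $X$. Thus the bracket is nondegenerate there, and the canonical divisor is trivial. By Proposition \ref{prop:rational}, $X$ has rational Gorenstein, hence canonical, singularities. It follows from \cite{Nam1} that $\omega$ extends to a regular form on any resolution of $X$. This is the meaning of (ii).

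(iii), (iv) Let $E$ be a crepant divisor on a resolution. At the generic point of $E$, the form $\omega$ is regular and $\omega^{m/2}$ does not vanish. So the local ring of $E$ is closed under the bracket. By Lemma \ref{lem:val}, the center of $E$ meets $X^\circ$. Canonical singularities are Du Val in codimension two \cite{Reid}, so each codimension two component of the singular locus is such a center. Together with \eqref{eq:chart}, this gives (iii) and the ``only if'' part of (iv). If no $Z_k$ has a multiple root, then $X^\circ$ is smooth. Hence there is no crepant exceptional divisor, and $X$ is terminal. Terminal symplectic singularities have codimension at least four by \cite{Nam2}.
\end{proof}

We use this theorem through the following consequence.

\begin{lem}
\label{lem:glue}
Let $h_1,\dots,h_n\in\calT$. Suppose that for each $f\in\calU$ there is $u\in\calT$ such that $\{h_k,f\}-u\in\calA_k$ for all $k$. Then there is $h\in\calT$ such that $h_k-h\in\calA_k$ for all $k$.
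\end{lem}

\begin{proof}
Let $H$ be the cokernel of the diagonal map $\calT\to\bigoplus_k\calT/\calA_k$, and let $\eta\in H$ be the class of $(h_k)$. Then $H$ is a Poisson module over $\calU$, and $\{f,\eta\}=0$ for all $f\in\calU$. We must show that $\eta=0$.

Any two of the $X_k$ intersect in $\mathrm{Spec}\,\calT$. Hence $H=H^1(X^\circ,\calO)$. This is the local cohomology module $H^2_I(\calU)$, where $I$ is the ideal of $X\setminus X^\circ$. We may assume that $I\ne\calU$. Since $\calU$ is Cohen--Macaulay, $I$ contains a regular sequence $a,b$, and
\begin{align*}
\mathrm{Hom}(\calU/I,H)\cong\mathrm{Ext}^2(\calU/I,\calU)\cong\mathrm{Hom}(\calU/I,\calU/(a,b)).
\end{align*}
So each associated prime of $H$ contains $I$ and has height two.

Suppose that $\eta\ne0$. If $g\eta=0$, then $\{f,g\}\eta=\{f,g\eta\}-g\{f,\eta\}=0$. Thus the annihilator of $\eta$ is a Poisson ideal. A minimal prime $\frp$ over it is again a Poisson ideal, and it is associated to $H$. By Theorem \ref{thm:sing} (iii), $X$ is smooth at $\frp$. The bracket is nondegenerate there, so $\frp\,\calU_\frp$ is stable under all derivations of $\calU_\frp$. This is impossible for a prime of positive height.
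\end{proof}

\subsection{Flatness and first order deformations}

We first check that the algebras $\calU(\tp)$ are deformations of $\calU$.

\begin{prop}
\label{prop:flat}
For every base $(R,\hbar)$ and every lift $\tp$ of $p$, the algebra $\calU(\tp)$ is a deformation of $\calU$. Its formation commutes with change of the base.
\end{prop}

\begin{proof}
It suffices to show that the reduction $\calU(\tp)\to\calU$ is surjective. Indeed, lifts of a basis of $\calU$ are linearly independent over $R$. They span $\calU(\tp)$ by induction on the length of $R$, since $\calA_k(\tp)\cap\ve\calT_R=\ve\calA_k$ for every $\ve\in R$ with $\frm\ve=0$. Such a basis is also preserved by base change.

Suppose that $\hbar=0$. The coefficients of $\vartheta_g$ are polynomials in $\bfz$, and the conditions \eqref{eq:div} hold identically in $\bfz$. So $\vartheta_g$ lifts, and these elements span $\calU$.

Suppose that $\hbar\ne0$, and assume first that $B$ is connected. Then $\rho_k=\rho\delta_k$ with $\rho\in R$ and positive integers $\delta_k$ which skew-symmetrize $B$. Since $\calB$ has principal coefficients, it has a quantization in the sense of \cite{BZ} with parameter $q^{\delta_k}$ at $(k,s)$. Write the elements of its quantum upper cluster algebra in the normalized monomials, and regard them as commutative Laurent polynomials. By \cite[\S5]{BZ}, the coefficient of $x_{k,s}^{-r}$ in such an element is divisible by
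\begin{align}
\label{eq:qdiv}
\prod_{i=1}^r\bigl(1+q^{\delta_k(i-(r+1)/2)}t_{k,s}\hat y_k\bigr).
\end{align}
If $B$ is skew-symmetric, each $\vartheta_g\in\bfU$ lifts to a quantum theta function in this algebra \cite{DM}. For any $B$, each product $\prod_sx_{k,s}$ in a composite seed lifts to a quantum cluster monomial \cite{BZ}. These lifts have degree zero. The polynomials \eqref{eq:qdiv} are coprime for different $s$, so the coefficient of $x_k^{-r}$ is divisible by their product. Now average over $\mathfrak S$, substitute \eqref{eq:roots}, and put $q^{1/2}=e^{\hbar\rho/2}$. The result satisfies \eqref{eq:div}.

If $B$ is not connected, then $F_g$ is a product over the components, and we lift each factor separately. The conditions \eqref{eq:div} for different components do not interfere, because $\hat y_j$ does not involve $x_k$ when $j$ and $k$ lie in different components. A cluster variable involves only one component.

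The image of the reduction is a Poisson subalgebra containing the inverses of the frozen variables. By (Q) it is all of $\calU$.
\end{proof}

Let $T^1$ be the vector space of isomorphism classes of deformations of $\calU$ over $(\bbC[\ve],0)$, where $\ve^2=0$. Proposition \ref{prop:flat} gives the linear Kodaira--Spencer map
\begin{align}
\mathrm{KS}\colon T_pP\to T^1,\qquad v\mapsto\calU(p+\ve v).
\end{align}
For $c\in\bbC^m$, let $\partial_c$ be the derivation of $\calT$ with $\partial_cx^a=(c\cdot a)x^a$. A {\em Poisson derivation\/} is a derivation of both the product and the bracket.

\begin{prop}
\label{prop:first}
The following statements hold.
\begin{itemize}
\item[(i)] The map $\mathrm{KS}$ is bijective.
\item[(ii)] Every Poisson derivation of $\calU$ is $\partial_c+\{h,\cdot\}$, where $h\in\calU$ and $c\cdot\bfb_k=0$ for all $k$.
\end{itemize}
\end{prop}

\begin{proof}
We use two elementary facts. First, since $\Lambda$ is invertible, the Poisson cohomology of $\calT$ is the de Rham cohomology of the torus. So every Poisson derivation of $\calT$ has the form $\partial_c+\{h,\cdot\}$, and every Poisson $2$-cocycle is cohomologous to a unique log-canonical one. Second,
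\begin{align}
\label{eq:basis}
u,\ \dots,\ u^{d_k-1},\ uZ_k'(u)\quad\text{is a basis of}\quad\bbC[u^{\pm1}]/(Z_k),
\end{align}
where $Z'_k$ denotes the derivative.

{\em Step 1: localization.} Let $\calV$ be a deformation over $\bbC[\ve]$, and choose lifts of the $x_j$. Inverting all of them gives a deformation of $\calT$. We can identify it with $\calT[\ve]$, with the bracket $\{\cdot,\cdot\}+\ve\pi_1$, where $\pi_1$ is log-canonical with some matrix $\Lambda_1$. Inverting only the lifts with $j\ne k$ gives a deformation $\calV_k$ of $\calA_k$, and $\calV\subset\calV_k\subset\calT[\ve]$. By flatness,
\begin{align}
\label{eq:graph}
\calV_k=\{f+\ve u\mid f\in\calA_k,\ u\equiv\delta(f)\bmod\calA_k\}
\end{align}
for a derivation $\delta\colon\calA_k\to\calT/\calA_k$. Since $\calV_k$ is closed under the bracket,
\begin{align}
\label{eq:cocycle}
\delta\{f,g\}=\{\delta f,g\}+\{f,\delta g\}+\pi_1(f,g)\quad\text{in }\calT/\calA_k.
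\end{align}
Both $\calT$ and $\calA_k$ are graded by $\Gamma=\bbZ^m/\bbZ\bfb_k$. As $\calA_k$ is finitely generated, $\delta$ is a finite sum of homogeneous derivations $\delta_\gamma$ ($\gamma\in\Gamma$). The component $\delta_0$ satisfies \eqref{eq:cocycle}. The others satisfy \eqref{eq:cocycle} without its last term.

{\em Step 2: nonzero degrees.} For $j\ne k$, the derivation $\xi_j=x_j^{-1}\{x_j,\cdot\}$ acts in degree $\gamma$ by the scalar $\Lambda(\bfe_j,\gamma)$. Let $\gamma\ne0$. By (A2), a representative of $\gamma$ is not in $\bbC\bfb_k$, so its image under $\Lambda$ is not in $\bbC\bfe_k$. Hence
\begin{align}
\label{eq:weight}
\Lambda(\bfe_j,\gamma)\ne0\quad\text{for some }j\ne k.
\end{align}
For this $j$, applying $\delta_\gamma$ to $\xi_jf$ gives
\begin{align*}
\Lambda(\bfe_j,\gamma)\,\delta_\gamma f=\xi_j\delta_\gamma f-\delta_\gamma\xi_jf=-\{x_j^{-1}\delta_\gamma x_j,f\}.
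\end{align*}
Summing over $\gamma\neq0$, we get $\delta=\delta_0+\{h_k,\cdot\}$ for some $h_k\in\calT$.

{\em Step 3: degree zero.} The module $\calT/\calA_k$ vanishes in the degrees whose $k$th coordinate is nonnegative. Therefore $\delta_0x_j=0$ for all $j$, and
\begin{align*}
\delta_0x'_k=x^{\bfa_k}W_k(\hat y_k),\qquad W_k\in\bbC[u^{\pm1}]/(Z_k).
\end{align*}
Put $f=x_j$ ($j\ne k$) and $g=x'_k$ in \eqref{eq:cocycle} for $\delta_0$. Both $\delta_0\{x_j,x'_k\}$ and $\{x_j,\delta_0x'_k\}$ equal $\Lambda(\bfe_j,\bfa_k)x_j\delta_0x'_k$. So $\calA_k$ contains
\begin{align*}
\pi_1(x_j,x'_k)=x_jx^{\bfa_k}\bigl(\Lambda_1(\bfe_j,\bfa_k)Z_k(\hat y_k)+\Lambda_1(\bfe_j,\bfb_k)\hat y_kZ'_k(\hat y_k)\bigr).
\end{align*}
By \eqref{eq:basis}, $\Lambda_1(\bfe_j,\bfb_k)=0$. This holds for all $j\neq k$ and all $k$, so $\Lambda+\ve\Lambda_1$ is compatible.

Using \eqref{eq:basis} again, write $W_k=\sum_{0<s<d_k}w_{k,s}u^s+c_kuZ'_k(u)$. Choose $c$ with $c\cdot\bfb_k=c_k$ for all $k$. Then $\partial_cx'_k\equiv c_kx^{\bfa_k}\hat y_kZ'_k(\hat y_k)$ modulo $\calA_k$. After applying the Poisson automorphism $1-\ve\partial_c$ of $\calT[\ve]$, we may assume that all $c_k$ vanish. Put $v=((w_{k,s}),\Lambda_1)\in T_pP$ and $\tp=p+\ve v$. Comparing values on the generators, we see that $\delta_0$ is the derivation which describes $\calA_k(\tp)$ as in \eqref{eq:graph}. Hence
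\begin{align}
\label{eq:local}
\calV_k=(1+\ve\{h_k,\cdot\})\,\calA_k(\tp)\qquad(k=1,\dots,n).
\end{align}

{\em Step 4: gluing.} Let $f\in\calU$. It has a lift $f+\ve u\in\calV$ and, by Proposition \ref{prop:flat}, a lift $f+\ve u'\in\calU(\tp)$. By \eqref{eq:local}, $\{h_k,f\}\equiv u-u'$ modulo $\calA_k$ for all $k$. So Lemma \ref{lem:glue} lets us replace all $h_k$ in \eqref{eq:local} by a single $h$. The Poisson automorphism $1-\ve\{h,\cdot\}$ then maps $\calV$ into $\calU(\tp)$. It induces the identity on $\calU$, so by flatness it maps $\calV$ onto $\calU(\tp)$. Thus $\mathrm{KS}$ is surjective.

{\em Step 5: injectivity and {\rm(ii)}.} Consider an isomorphism of deformations $\calU[\ve]\to\calU(p+\ve v)$, where $v=((w_{k,s}),\Lambda_1)$. After localization it is $1+\ve\xi$ for a derivation $\xi$ of $\calT$, and it maps $\calA_k[\ve]$ onto $\calA_k(p+\ve v)$. The cocycle given by $\Lambda_1$ is a coboundary, so $\Lambda_1=0$ and $\xi=\partial_c+\{h,\cdot\}$ with $h\in\calT$.

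For $j\ne k$ we have $\xi x_j\in\calA_k$, hence $\xi_jh\in\calA_k$. By \eqref{eq:weight}, the components of $h$ of nonzero $\Gamma$-degree lie in $\calA_k$. So does the component of degree zero, which is a Laurent polynomial in $\hat y_k$. Thus $h\in\calU$. Evaluating $\xi$ on $x'_k$ now gives
\begin{align*}
\sum_sw_{k,s}u^s\equiv(c\cdot\bfb_k)\,uZ'_k(u)\pmod{Z_k}.
\end{align*}
By \eqref{eq:basis}, $v=0$ and $c\cdot\bfb_k=0$. This proves that $\mathrm{KS}$ is injective. It also proves (ii), since a Poisson derivation $\xi$ of $\calU$ gives the automorphism $1+\ve\xi$ of $\calU[\ve]$.
\end{proof}

\subsection{Main theorems}

We can now classify the deformations over an arbitrary base.

\begin{thm}
\label{thm:main}
Assume {\rm(A1)--(A3)}, and let $p\in P$. Let $(R,\hbar)$ be a base, and assume {\rm(Q)} if $\hbar\neq0$. Then
\begin{align}
\tp\longmapsto\calU(\tp)
\end{align}
is a bijection from the set of lifts $\tp\in P(R)$ of $p$ to the set of isomorphism classes of deformations of $\calU(p)$ over $(R,\hbar)$. In particular, the upper generalized cluster algebras form the universal Poisson deformation of $\calU(p)$. Its base is the formal neighborhood of $p$ in $P$, which is smooth of dimension \eqref{eq:dim}.
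\end{thm}

\begin{proof}
We use induction on the length of $R$, the case $R=\bbC$ being trivial. At the same time we prove the following statement.
\begin{itemize}
\item[$(*)$] Every automorphism of the deformation $\calU(\tp)$ is $\exp(\partial_c)\circ\exp\{h,\cdot\}$, where $h\in\frm\,\calU(\tp)$ and $c\in\frm\otimes\ker\tB^T$.
\end{itemize}
Maps of this form are always automorphisms. By Proposition \ref{prop:flat}, they lift along any surjection of bases.

Choose a nonzero $\ve\in\frm$ with $\frm\ve=0$, and put $\bar R=R/(\ve)$. We recall a standard consequence of the gluing of flat modules over fiber products \cite{Sch}. Let $\calV$ and $\calV'$ be liftings to $R$ of one deformation $\bar\calV$ over $\bar R$. Then $\calV\times_{\bar\calV}\calV'$ is a deformation over
\begin{align*}
R\times_{\bar R}R\cong R\times_\bbC\bbC[\ve].
\end{align*}
Under this isomorphism $(\hbar,\hbar)$ goes to $(\hbar,0)$. So base change to $\bbC[\ve]$ gives an element of $T^1$, the {\em difference\/} of the two liftings. In this way the isomorphism classes of liftings of $\bar\calV$, if there are any, form a torsor under $T^1$. By Proposition \ref{prop:flat} over $R\times_{\bar R}R$, the difference of $\calU(\tp+\ve v)$ and $\calU(\tp)$ is $\mathrm{KS}(v)$.

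Let $\calV$ be a deformation over $R$. By induction there is an isomorphism $\calV/\ve\calV\cong\calU(\bar p)$. Since $P$ is smooth, the lifts of $\bar p$ to $R$ form a torsor under $T_pP$. By Proposition \ref{prop:first} (i), there is exactly one such lift $\tp$ for which the given isomorphism extends to $\calV\cong\calU(\tp)$. This proves surjectivity.

Next, let $\varphi\colon\calU(\tp)\to\calU(\tp')$ be an isomorphism. By induction, $\tp$ and $\tp'$ agree over $\bar R$, and the reduction of $\varphi$ has the form $(*)$. Lift this reduction to an automorphism $\psi$ of $\calU(\tp)$ of the same form. Then $\varphi\psi^{-1}$ is an isomorphism of liftings, so $\tp=\tp'$ by the injectivity of $\mathrm{KS}$. Moreover, $\varphi\psi^{-1}=1+\ve\xi$ for a Poisson derivation $\xi$ of $\calU$. Write $\xi=\partial_{c'}+\{h',\cdot\}$ by Proposition \ref{prop:first} (ii). Adding $\ve c'$ and $\ve h'$ to the data of $\psi$ expresses $\varphi$ in the form $(*)$.
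\end{proof}

A {\em quantization\/} of $\calU$ is an $\hbar$-adically complete $\bbC[[\hbar]]$-algebra $\calV$ without $\hbar$-torsion, with an isomorphism $\calV/\hbar\calV\cong\calU$ under which $(fg-gf)/\hbar$ induces the bracket. For $\tp\in P(\bbC[[\hbar]])$, let $\hat\calU(\tp)$ be the inverse limit of the algebras $\calU(\tp\bmod\hbar^N)$.

\begin{thm}
\label{thm:quant}
Assume {\rm(A1)--(A3)} and {\rm(Q)}. Every quantization of $\calU(p)$ is isomorphic, as a quantization, to $\hat\calU(\tp)$ for a unique lift $\tp\in P(\bbC[[\hbar]])$ of $p$.
\end{thm}

\begin{proof}
With the bracket induced by $(fg-gf)/\hbar$, each $\calV/\hbar^N\calV$ is a deformation over $(\bbC[\hbar]/(\hbar^N),\hbar)$. The proof of Theorem \ref{thm:main} extends the lift and the isomorphism from $N$ to $N+1$, so we may pass to the limit. Uniqueness holds modulo each $\hbar^N$.
\end{proof}

\subsection{Examples}

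We return to Section \ref{subsec:ex1}. Here $\dim P=2$. By Theorem \ref{thm:main}, the surfaces \eqref{eq:cubic} with their brackets form the universal Poisson deformation of the ordinary cluster algebra of type $B_2$. They also form the universal Poisson deformation of the singular surface at $z=2$. By Theorem \ref{thm:quant}, every quantization of one of these surfaces contains lifts of the cluster variables satisfying
\begin{gather}
x_1*x_2=q\,x_2*x_1,\qquad x_2*x'_2=1+q^{-1/2}x_1,\\
x_1*x'_1=1+q^{1/2}z(\hbar)\,x_2+q\,x_2^2,
\end{gather}
where $q=e^{\hbar\lambda(\hbar)}$. The power series $z(\hbar)$ and $\lambda(\hbar)$ classify the quantizations.

With the same $B$ and $\bfd=(3,1)$, we obtain the deformations of the ordinary cluster algebra of type $G_2$. Now $Z_1(u)=1+z_1u+z_2u^2+u^3$, and $z_1$, $z_2$ are independent parameters of the universal deformation. So the reciprocal polynomials of \cite{Nak1} give only a proper subfamily.

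Finally, consider an ordinary upper cluster algebra with principal coefficients and a reddening sequence. Condition (A1) holds, and all columns are primitive, so $\bfd=(1,\dots,1)$. Hence every Poisson deformation comes from changing the log-canonical bracket. Under (Q), every quantization is a completed multiparameter version of the quantum upper cluster algebra of \cite{BZ}.

\begin{thebibliography}{GHKK}

\bibitem[AN]{AN} R.~Akagi and T.~Nakanishi, {\em Relation between generalized and ordinary cluster algebras}, arXiv:2512.21062.

\bibitem[And]{And} D.~Anderson, {\em Okounkov bodies and toric degenerations}, Math. Ann. {\bf 356} (2013).

\bibitem[BCDX]{BCDX} L.~Bai, X.~Chen, M.~Ding, and F.~Xu, {\em A quantum analog of generalized cluster algebras}, Algebr. Represent. Theory {\bf 21} (2018).

\bibitem[BMRS]{BMRS} A.~Benito, G.~Muller, J.~Rajchgot, and K.~E. Smith, {\em Singularities of locally acyclic cluster algebras}, Algebra Number Theory {\bf 9} (2015).

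\bibitem[BFZ]{BFZ} A.~Berenstein, S.~Fomin, and A.~Zelevinsky, {\em Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. {\bf 126} (2005).

\bibitem[BZ]{BZ} A.~Berenstein and A.~Zelevinsky, {\em Quantum cluster algebras}, Adv. Math. {\bf 195} (2005).

\bibitem[BK]{BK} R.~Bezrukavnikov and D.~Kaledin, {\em Fedosov quantization in algebraic context}, Mosc. Math. J. {\bf 4} (2004).

\bibitem[BLM]{BLM} A.~Burcroff, K.~Lee, and L.~Mou, {\em Positivity of generalized cluster scattering diagrams}, arXiv:2503.03719.

\bibitem[CS]{CS} L.~Chekhov and M.~Shapiro, {\em Teichm\"uller spaces of Riemann surfaces with orbifold points of arbitrary order and cluster variables}, Int. Math. Res. Not. (2014).

\bibitem[DM]{DM} B.~Davison and T.~Mandel, {\em Strong positivity for quantum theta bases of quantum cluster algebras}, Invent. Math. {\bf 226} (2021).

\bibitem[Elk]{Elk} R.~Elkik, {\em Singularit\'es rationnelles et d\'eformations}, Invent. Math. {\bf 47} (1978).

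\bibitem[FZ]{FZ} S.~Fomin and A.~Zelevinsky, {\em Cluster algebras IV: Coefficients}, Compos. Math. {\bf 143} (2007).

\bibitem[GSV1]{GSV1} M.~Gekhtman, M.~Shapiro, and A.~Vainshtein, {\em Cluster algebras and Poisson geometry}, Mosc. Math. J. {\bf 3} (2003).

\bibitem[GSV2]{GSV2} M.~Gekhtman, M.~Shapiro, and A.~Vainshtein, {\em Drinfeld double of $GL_n$ and generalized cluster structures}, Proc. Lond. Math. Soc. {\bf 116} (2018).

\bibitem[GK]{GK} V.~Ginzburg and D.~Kaledin, {\em Poisson deformations of symplectic quotient singularities}, Adv. Math. {\bf 186} (2004).

\bibitem[GHK]{GHK} M.~Gross, P.~Hacking, and S.~Keel, {\em Birational geometry of cluster algebras}, Algebr. Geom. {\bf 2} (2015).

\bibitem[GHKK]{GHKK} M.~Gross, P.~Hacking, S.~Keel, and M.~Kontsevich, {\em Canonical bases for cluster algebras}, J. Amer. Math. Soc. {\bf 31} (2018).

\bibitem[Hod]{Hod} T.~J. Hodges, {\em Noncommutative deformations of type-$A$ Kleinian singularities}, J. Algebra {\bf 161} (1993).

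\bibitem[LS]{LS} T.~Lam and D.~E. Speyer, {\em Cohomology of cluster varieties, I: Locally acyclic case}, Algebra Number Theory {\bf 16} (2022).

\bibitem[LM]{LM} J.-H. Lu and M.~Matviichuk, {\em Deformations of $\mathbb{T}$-log-symplectic log-canonical Poisson structures and symmetric Poisson CGL extensions}, arXiv:2503.05644.

\bibitem[MPS]{MPS} M.~Matviichuk, B.~Pym, and T.~Schedler, {\em Creating quantum projective spaces by deforming $q$-symmetric algebras}, arXiv:2411.10425.

\bibitem[Nak1]{Nak1} T.~Nakanishi, {\em Structure of seeds in generalized cluster algebras}, Pacific J. Math. {\bf 277} (2015); arXiv:1409.5967.

\bibitem[Nak2]{Nak2} T.~Nakanishi, {\em Quantum generalized cluster algebras and quantum dilogarithms of higher degrees}, Theoret. and Math. Phys. {\bf 185} (2015).

\bibitem[NR]{NR} T.~Nakanishi and D.~Rupel, {\em Companion cluster algebras to a generalized cluster algebra}, Trav. Math. {\bf 24} (2016).

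\bibitem[Nam1]{Nam1} Y.~Namikawa, {\em Extension of $2$-forms and symplectic varieties}, J. Reine Angew. Math. {\bf 539} (2001).

\bibitem[Nam2]{Nam2} Y.~Namikawa, {\em A note on symplectic singularities}, arXiv:math/0101028.

\bibitem[Nam3]{Nam3} Y.~Namikawa, {\em Poisson deformations of affine symplectic varieties}, Duke Math. J. {\bf 156} (2011).

\bibitem[Qin]{Qin} F.~Qin, {\em Bases for upper cluster algebras and tropical points}, J. Eur. Math. Soc. {\bf 26} (2024); arXiv:1902.09507.

\bibitem[RW]{RW} R.~Ramos and D.~Whiting, {\em Generalized cluster algebras are subquotients of cluster algebras}, arXiv:2504.20931.

\bibitem[Reid]{Reid} M.~Reid, {\em Canonical $3$-folds}, Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers, Sijthoff \& Noordhoff, 1980.

\bibitem[Sch]{Sch} M.~Schlessinger, {\em Functors of Artin rings}, Trans. Amer. Math. Soc. {\bf 130} (1968).

\end{thebibliography}

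\end{document}
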